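# A short proof of the integral representation for Carleman polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miña-Díaz proved that the area-orthonormal polynomials of an analytic Jordan domain equal an explicit contour integral, up to a geometrically small error. We give a short, self-contained proof. The integral is a polynomial of degree $n$ plus a remainder bounded by one contour shift, and it is exactly orthogonal to all polynomials of lower degree. These two facts imply the theorem, with an improved geometric rate that is best possible. Carleman's asymptotic formula, the main input of the original proof, is not used and follows as a corollary.

## 1. The theorem

Let $L$ be an analytic Jordan curve with interior $G$. Let $P_n(z)=\kappa_nz^n+\cdots$, with $\kappa_n>0$, be the polynomials orthonormal for
$$\langle f,g\rangle=\frac1\pi\int_G f\,\overline g\,dA .$$

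Let $\Psi$ map $\{|w|>1\}$ conformally onto the exterior of $L$, with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$. Let $\rho\in[0,1)$ be the smallest number such that $\Psi$ continues univalently to $\{|w|>\rho\}$. Write $\Omega=\Psi(\{|w|>\rho\})$, and let $\Phi(z)=\gamma z+O(1)$, $\gamma>0$, be the inverse of $\Psi$ on $\Omega$.

For $t>\rho$, let $L_t=\Psi(\{|w|=t\})$, positively oriented, and let $G_t$ be its interior. Put
$$D=G_{1/\rho}\qquad(D=\mathbb C\text{ if }\rho=0).$$

Finally, let $\varphi$ map $G$ conformally onto the unit disk, and define
$$Q_n(z)=\frac{1}{2\pi i\sqrt{n+1}}\oint_L\frac{\varphi'(\zeta)\varphi'(z)}{(\varphi(\zeta)-\varphi(z))^2}\,\Phi(\zeta)^{n+1}\,d\zeta,\qquad z\in G. \tag{1}$$
This does not depend on the choice of $\varphi$, because every Möbius map $m$ satisfies $m'(a)m'(b)/(m(a)-m(b))^2=1/(a-b)^2$.

**Theorem.** *For every $n\ge0$, the function $\epsilon_n=P_n-Q_n$ extends holomorphically to $D$. Let $E\subset D$ and $0\le\tau<1/\rho$, and suppose that $P_n=O(\sqrt n\,\tau^n)$ uniformly on $E$. Then, for every $r\in(\rho,1]$,*
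$$\epsilon_n=O\big(\sqrt n\,(\tau\rho r)^n\big)\quad\text{uniformly on }E. \tag{2}$$

The case $r=1$ is exactly the main theorem of Miña-Díaz [7, Theorem 2.2], from which that paper derives its asymptotic formulas and zero distributions inside $G$.

### Previous proofs

The original proof [7] expands the Bergman kernel in the $P_k$ by Walsh's theorem and substitutes Carleman's strong asymptotic formula [3] into every term. Its key estimate is thus imported from Carleman's theorem, in a refined form obtained by revisiting the proof in [6]. Miña-Díaz and Wennman [8] extended this method to certain domains with corners.

Dragnev and Miña-Díaz [4] gave a second approach, which also reproves Carleman's theorem. For large $n$, they expand a primitive of $P_n$ in a series generated recursively by two integral transforms. This gives a variant of the representation with a factor $1+O(r^{2n})$ inside the integral [5, Proposition 1.1]. So a rate close to $\rho^{2n}$ was already known in that different form.

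### What is new

We estimate the explicit function $Q_n$ instead of the unknown polynomial $P_n$. Subtracting the Cauchy kernel leaves a holomorphic kernel, and moving one contour gives the bound (7) below. That bound replaces both Carleman's theorem in [7] and the iteration in [4].

The proof uses no Bergman kernel, area theorem or Grunsky inequality. It needs only the formulas of Cauchy and Green, the maximum principle, Schwarz reflection and Runge's theorem.

Two ingredients have precedents. The regular part of the kernel in (1) was studied by Bergman and Schiffer [2]. The comparison of two triangular expansions with reciprocal diagonal entries, used in Step 3, appears in Beckermann and Stylianopoulos [1, §2]. They work with matrices and bound the difference using the Grunsky operator and a Neumann series. Here the difference is an explicit contour integral.

Sections 2 and 3 contain the whole proof. Section 4 gives two by-products.

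## 2. A classical lemma

The following is the standard Bernstein–Walsh expansion lemma [9]. The expansion (4) is also used in [7], where it is quoted. We include a proof. Throughout, $C$ denotes constants independent of $f$, $k$ and $n$.

**Lemma.** *Let $f$ be holomorphic in $D$, and let $1<S<T<1/\rho$. Then*
$$|\langle f,P_k\rangle|\le C\,S^{-k}\max_{L_T}|f|, \tag{3}$$
*and*
$$f=\sum_{k\ge0}\langle f,P_k\rangle P_k\quad\text{in }D. \tag{4}$$

*Proof.* The function
$$g_k(\zeta)=\frac1\pi\int_G\frac{\overline{P_k(z)}}{\zeta-z}\,dA(z)$$
is holomorphic outside $L$, and is $O(\zeta^{-k-1})$ at infinity by orthogonality. By Cauchy–Schwarz, $|g_k|\le C$ on $L_{T/S}$. The maximum principle for $\Phi^kg_k$ outside $L_{T/S}$ gives $|g_k|\le CS^{-k}$ on $L_T$. By Cauchy's formula, $\langle f,P_k\rangle=\frac1{2\pi i}\oint_{L_T}fg_k\,d\zeta$, and (3) follows.

Next let $\rho<t<1<s<1/\rho$. Since $\|P_k\|=1$, the area mean value property gives $|P_k|\le C$ on $L_t$. The maximum principle for $P_k/\Phi^k$ outside $L_t$ gives
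$$|P_k|\le C(s/t)^k\quad\text{on }L_s,\text{ and hence on }G_s. \tag{5}$$
Given $s$, choose $t,S,T$ with $s/t<S<T<1/\rho$. By (3) and (5), the series in (4) converges uniformly on $G_s$. Its sum $\tilde f$ is therefore holomorphic in $D$, and $f-\tilde f$ is orthogonal to all polynomials. By Runge's theorem, $f-\tilde f$ is a uniform limit of polynomials on $\overline G$. So it vanishes on $G$, and hence on $D$. ∎

## 3. Proof of the theorem

### Step 1. $Q_n$ is a polynomial of degree $n$ plus a small remainder

Choose $\varphi$ with its zero in the nonempty set $G\setminus\Omega=\bigcap_{t>\rho}\overline{G_t}$. The reflection $z^*=\Psi\big(1/\overline{\Phi(z)}\big)$ fixes $L$ pointwise and maps $D\setminus\overline G$ bijectively onto $G\cap\Omega$. As in [7], the formula $\varphi(z)=1/\overline{\varphi(z^*)}$ continues $\varphi$ holomorphically to $D$. The continuation is injective on $\overline G$, where $|\varphi|\le1$, and on $D\setminus\overline G$, where $|\varphi|>1$. So it is univalent in $D$.

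The difference quotient $q(\zeta,z)=(\varphi(\zeta)-\varphi(z))/(\zeta-z)$ is therefore holomorphic and zero-free on $D\times D$. Hence
$$H(\zeta,z):=\frac{\varphi'(z)}{\varphi(\zeta)-\varphi(z)}-\frac1{\zeta-z}=-\frac{\partial_zq}{q}$$
is holomorphic on $D\times D$. Integrating (1) by parts gives $Q_n=F_n+R_n$ in $G$, where
$$F_n(z)=\frac{\sqrt{n+1}}{2\pi i}\oint_L\frac{\Phi(\zeta)^n\Phi'(\zeta)}{\zeta-z}\,d\zeta,\qquad
R_n(z)=\frac{\sqrt{n+1}}{2\pi i}\oint_{|w|=1}H(\Psi(w),z)\,w^n\,dw. \tag{6}$$

Moving the first contour outward shows that $F_n$ is the polynomial part of $\sqrt{n+1}\,\Phi^n\Phi'$ at infinity (a Faber polynomial of the second kind). It has degree $n$ and leading coefficient $\sqrt{n+1}\,\gamma^{n+1}$.

The function $R_n$ is holomorphic in $D$, so $Q_n$ and $\epsilon_n$ extend holomorphically to $D$. Moving the second contour to $|w|=t$ and letting $t\downarrow\rho$ gives
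$$|R_n(z)|\le\sqrt{n+1}\,\rho^{n+1}\max_{\zeta\in\overline G}|H(\zeta,z)|,\qquad z\in D. \tag{7}$$

### Step 2. $Q_n$ is orthogonal to polynomials of lower degree

Expand $\Phi^{n+1}\circ\varphi^{-1}$ in a Laurent series near the unit circle, so that $\Phi^{n+1}=\sum_{m\in\mathbb Z}b_m\varphi^m$ near $L$. The functions
$$U=\sum_{m\ge0}b_m\varphi^m,\qquad V=\sum_{m\ge1}\overline{b_{-m}}\,\varphi^m$$
are holomorphic near $\overline G$. Substituting $u=\varphi(\zeta)$ in (1) and integrating term by term gives $\sqrt{n+1}\,Q_n=U'$.

On $L$ we have $|\varphi|=|\Phi|=1$, so $\overline U=\Phi^{-n-1}-V$ there. Green's formula and Cauchy's theorem give
$$\sqrt{n+1}\,\langle P_k,Q_n\rangle=\frac1{2\pi i}\oint_LP_k\overline U\,dz=\frac1{2\pi i}\oint_L\frac{P_k}{\Phi^{n+1}}\,dz .$$
Evaluating the last integral at infinity, we obtain
$$\langle Q_n,P_k\rangle=0\quad(k<n),\qquad \langle Q_n,P_n\rangle=\lambda_n:=\frac{\kappa_n}{\sqrt{n+1}\,\gamma^{n+1}}>0. \tag{8}$$

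### Step 3. Comparison

The degree and leading coefficient of $F_n$ give
$$\langle F_n,P_k\rangle=0\quad(k>n),\qquad\langle F_n,P_n\rangle=1/\lambda_n. \tag{9}$$
By (8) and (9), the expansion (4) of $Q_n=F_n+R_n$ becomes
$$Q_n-P_n=(\lambda_n-1)P_n+\sum_{k>n}\langle R_n,P_k\rangle P_k .$$
Since $1$ lies between $\lambda_n$ and $1/\lambda_n$, we have $|\lambda_n-1|\le|\lambda_n-1/\lambda_n|=|\langle R_n,P_n\rangle|$. Therefore
$$|\epsilon_n(z)|\le\sum_{k\ge n}|\langle R_n,P_k\rangle|\,|P_k(z)|,\qquad z\in D. \tag{10}$$

Choose $S$ with $\max(\tau,1/r)<S<1/\rho$. By (3) and (7),
$$|\langle R_n,P_k\rangle|\le C\sqrt{n+1}\,\rho^{n+1}S^{-k}.$$
Insert this bound and the hypothesis on $E$ into (10), and use $\sqrt{n+j}\le\sqrt n\sqrt{1+j}$. For all large $n$ and all $z\in E$,
$$|\epsilon_n(z)|\le C\,n\Big(\frac{\tau\rho}{S}\Big)^n\sum_{j\ge0}\sqrt{1+j}\,\Big(\frac\tau S\Big)^j .$$
The series converges because $\tau<S$, and $\sqrt n\,S^{-n}=O(r^n)$ because $S>1/r$. This proves (2). ∎

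## 4. Two by-products

**Corollary (Carleman's formula).** *Uniformly on compact subsets of $D\cap\Omega$,*
$$P_n=\sqrt{n+1}\,\big(\Phi^n\Phi'+O(\rho^n)\big).$$

*Proof.* We have $P_n=F_n+R_n+\epsilon_n$. By (7), $R_n=O(\sqrt n\,\rho^n)$ on compact subsets of $D$. By (10), (3) and (5), the same holds for $\epsilon_n$. For $\rho<t<|\Phi(z)|$, the residue theorem gives
$$\frac{F_n(z)}{\sqrt{n+1}}-\Phi(z)^n\Phi'(z)=\frac1{2\pi i}\oint_{|w|=t}\frac{w^n\,dw}{\Psi(w)-z}.$$
Letting $t\downarrow\rho$ shows that this is $O(\rho^n)$, locally uniformly in $z\in D\cap\Omega$. ∎

In particular, $P_n=\sqrt{n+1}\,\Phi^n\Phi'\,(1+O(\rho^n))$ on $L$, and hence outside $L$ by the maximum principle. This is the improved form of Carleman's estimate in [7, Corollary 2.3].

When $\rho>0$, the factor $\rho r$ in (2) can be any number in $(\rho^2,\rho]$. The next result shows that in general it cannot be replaced by a number smaller than $\rho^2$.

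**Proposition.** *Suppose that $\rho>0$ and that $\Psi$ has a singularity on $|w|=\rho$, as does $\Psi(w)=w(1+\rho^2/w^2)^{1/2}$. Then the hypothesis of the theorem holds with $E=G$ and $\tau=1$, and*
$$\limsup_{n\to\infty}\Big(\sup_G|\epsilon_n|\Big)^{1/n}=\rho^2 .$$

*Proof.* The corollary gives $P_n=O(\sqrt n)$ on $L$, and hence on $G$. The upper bound then follows from (2).

For the lower bound, write $\Psi(w)=w/\gamma+\sum_{m\ge0}d_mw^{-m}$. By assumption, $\limsup|d_m|^{1/m}=\rho$. For fixed $n$, expand
$$F_n(\Psi(w))\,\Psi'(w)=\sqrt{n+1}\,\Big(w^n+\sum_{m\ge1}c_mw^{-m-1}\Big).$$
There is no $w^{-1}$ term because $\oint_LF_n\,dz=0$. The identity $\oint_LzF_n\,dz=0$ gives $c_1=-\gamma d_{n+1}$. By (9) and Green's formula,
$$\lambda_n^{-2}\le\|F_n\|^2=1-(n+1)\sum_{m\ge1}\frac{|c_m|^2}{m}\le1-(n+1)\gamma^2|d_{n+1}|^2 .$$
Since $(1-x)^{-1/2}\ge1+x/2$ for $0\le x<1$, it follows from (8) that
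$$\|\epsilon_n\|\ge|\langle\epsilon_n,P_n\rangle|=\lambda_n-1\ge\tfrac12(n+1)\gamma^2|d_{n+1}|^2 .$$
As $\|\epsilon_n\|\le C\sup_G|\epsilon_n|$, taking $n$th roots gives the lower bound. ∎
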